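# Minimax Inference on Long-Term Treatment Effects When No Surrogate Is Known to Be Valid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates of long-term effects from short experiments rest on a surrogacy assumption that the usual data cannot test. We study inference without it when the observational sample contains replicates of the hidden state through which treatment acts. Examples are classmates, or the past and future of a reversible panel. Under an overlap condition, we determine the local minimax risk and the length of the shortest honest confidence interval, up to constants, at every distribution and all sample sizes. No valid surrogate, completeness condition or smoothness is assumed. The bound depends only on the joint law of two replicates. It yields a rule for choosing short-term outcomes, and intervals that retain their coverage when surrogacy fails.

**Keywords:** Long-Term Treatment Effects, Surrogate Index, Honest Inference, Minimax Bounds

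## 1. Introduction

Policies must often be chosen before their long-term consequences can be measured. A common remedy is to predict the long-term outcome from short-term outcomes in an observational sample, and to report the experimental effect on that prediction (Prentice, 1989; Athey et al., 2025).

Chen and Ritzwoller (2023) derive the semiparametric efficiency bounds for this problem and construct estimators that attain them. They also show that the identifying assumptions have no locally testable implications. Their intervals therefore depend on two things that a researcher cannot check: the validity of the short-term outcomes, and the convergence rates of the nuisance estimators. They leave open how to choose valid and informative short-term outcomes, and how to assess sensitivity to the identifying assumptions.

This paper answers these questions for observational data that contain replicates. Treatment acts through a hidden state, which the short-term outcomes $S$ may measure badly. The experiment has $n$ units per arm. The observational sample has $N$ clusters, each holding $m\ge2$ records $(S,Y)$ that share a hidden state. We obtain three results.

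First, in Section 3, we give a finite-sample efficiency bound that does not presuppose identification. At every law $P$ of a cluster, the local minimax risk and the shortest honest interval length are both of order
$$
\inf_{g,c}\left\{b_P(g)+\frac{\|g-c\|_P}{n^{1/2}}+\frac{\|Y-g\|_P}{m^{1/2}N^{1/4}}+\frac{1+\|g\|_\infty}{N^{1/2}}\right\}.
$$
Here $g$ ranges over all bounded functions of $S$, and $c$ over constants. The quantity $b_P(g)^2$ is the mean product of two replicates' residuals, and $\|\cdot\|_P$ is a fourth-moment norm. The third term is the price of verifying a surrogate. With pairs and a valid surrogate, order $n^2$ observational records are necessary and sufficient for root-$n$ inference.

Second, we apply the bound to panels with reversible hidden dynamics. An experiment of any duration $t>0$ then identifies the effect at every later horizon $T$. When $N\ge n^2$, the worst-case rate is $n^{-\arcsin(t/T)/\pi+o(1)}$.

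Third, in Section 4, we construct intervals that select $g$ from the data. Their coverage requires no convergence rate. If a valid surrogate is learned well and the observational sample is large enough, a Wald version is asymptotically as short as if its validity were known.

The replicate structure and the overlap constant remain assumptions, and we do not claim that surrogacy can be tested in unreplicated data. Section 5 concludes. All proofs are in Appendix A.

### 1.1 Related literature

The closest work uses past experiments as instruments (Bibaut et al., 2023, 2024; van der Laan et al., 2025). The criterion $b_P(g)^2$ is their cross-fold loss, which descends from Angrist et al. (1999). They obtain inference by assuming that some function of the short-term outcomes makes this loss zero, together with further identification and regularity conditions. We make no such assumption, and we prove a matching lower bound at every law. Related group-level calculations appear in Buyse et al. (2000) and Chetty et al. (2011).

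Lal et al. (2026) study hidden surrogates in a linear model. Imbens et al. (2025) and Hung and Chen (2026) use proxies and bridge functions. Proxy methods typically rely on completeness conditions, which are generally untestable (Canay et al., 2013).

Bounding an omitted-variable bias by Cauchy–Schwarz is standard (Chernozhukov et al., 2022), as are bias-aware intervals (Donoho, 1994; Armstrong and Kolesár, 2018). Donoho and Liu (1991) and Juditsky and Nemirovski (2009) characterize minimax risks of linear functionals by an abstract Hellinger modulus. Our main theorem can be read as an explicit evaluation of such a modulus over all mixtures. Its lower bound uses the splitting of mixture components that underlies the $N^{-1/4}$ rate of Chen (1995).

### 1.2 Notation

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. This quantity is jointly convex, subadditive over products, and at most $\min\{2,\chi^2(P,Q)\}$. Total variation distance is at most $H$.

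The symbol $\|\cdot\|_\infty$ is the supremum norm. Unmarked expectations and $\|\cdot\|_2$ refer to the observational population. The letter $C$ denotes an absolute constant, and $C_\alpha$ a constant depending only on $\alpha$. All spaces are standard Borel.

## 2. Problem Formulation

### 2.1 Data

Let $Z=(S,Y)$. The variable $S$ collects covariates and short-term outcomes, and may be infinite-dimensional. The long-term outcome $Y$ lies in $[0,1]$.

The experiment supplies $n$ independent draws of $S$ from each arm $w\in\{0,1\}$, with law $Q_w$. Independently, the observational sample supplies $N$ independent clusters $(Z_1,\dots,Z_m)$ with law $P$. Treatment is not recorded in the observational sample.

### 2.2 Estimand

The target is the long-term average effect $\tau$ in the experimental population: the mean of $Y$ in arm 1 less its mean in arm 0. An *index* is any bounded measurable function $g$ of $S$. The experiment identifies the effect on any index,
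$$\tau_g=E_{Q_1}g-E_{Q_0}g .$$

### 2.3 Identifying Assumptions

**Assumption 2.1 (Latent Surrogacy).** There is a hidden state $U$ such that the law $F_u$ of $Z$ given $U=u$ is the same in the observational population and in both arms.

With $U=S$, this is surrogacy together with comparability. With $U=Z$, it is vacuous. Its content comes from the next assumption.

**Assumption 2.2 (Replication).** The records in a cluster are independent draws from $F_U$, for a common $U\sim\Pi$. Thus $P=\int F_u^{\otimes m}\,d\Pi(u)$.

**Assumption 2.3 (Latent Overlap).** In arm $w$, the hidden state has a density $r_w$ with respect to $\Pi$. For a given $\kappa>0$,
$$\|r_1-r_0\|_2\le\kappa,\qquad \|r_0-1\|_2\le\kappa,\qquad\|r_1-1\|_2\le\kappa .$$

Strict overlap, $r_w\le\bar r$, implies this with $\kappa=\sqrt{2\bar r}$.

**Definition 2.1.** A *population* is a pair $(\Pi,F)$ on any hidden space. The *Replicated State Model* $\Theta_\kappa$ consists of all $\theta=(\Pi,F,r_0,r_1)$ satisfying Assumptions 2.1–2.3. We write $P_\theta$ for the cluster law. Fix $\alpha\in(0,1/8]$. An interval is *honest* if it covers $\tau$ with probability at least $1-\alpha$ at every $\theta\in\Theta_\kappa$.

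**Example 2.1 (Groups).** Treatment is assigned to classrooms or villages. Let $U$ be the distribution of $Z$ within a group, and let the replicates be independent draws from it. Assumptions 2.1 and 2.2 hold by construction. The substantive restriction is overlap: treated groups must resemble groups that occur naturally. To use several members of each experimental group, let $Z$ describe a block of members.

**Example 2.2 (Persistent confounding).** Each unit has a permanent hidden type and an observed recurrent Markov chain $(X_s)$ on a countable space. The transition matrix depends arbitrarily on the type. Treatment changes the law of $U=(\text{type},X_0)$, and $Z$ is a function of $X_0,\dots,X_T$. By the strong Markov property, the stretch that begins at the first return to $X_0$ after time $T$ is a replicate (compare Diaconis and Freedman, 1980).

**Example 2.3 (Reversible panels).** Let $(U_s)_{s\in\mathbb R}$ be a stationary reversible Markov process with a strongly continuous semigroup on $L^2(\Pi)$. Given its path, measurements $O_s$ are drawn independently from a fixed kernel evaluated at $U_s$. Treatment changes the law of $U=U_0$. For $0<t<T$ and a function $y$ with values in $[0,1]$, put
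$$S=(O_s)_{s\in(0,t]\cap\mathbb Q},\qquad Y=y(O_T).$$
Given $U_0$, the past and the future are independent, and they have the same law after reflection. Hence $((O_{-s})_s,\,y(O_{-T}))$ is a replicate, and an ordinary panel gives $m=2$. This is the mechanism behind reflection positivity (Osterwalder and Schrader, 1973). The example includes a fixed effect plus an Ornstein–Uhlenbeck shock, with unit-specific parameters and arbitrary measurement error.

For an index $g$, let $e_j=Y_j-g(S_j)$ and define
$$
b_P(g)^2=E_P[e_1e_2]=E\big[(E[Y-g(S)\mid U])^2\big],\qquad b_*(P)=\inf_g b_P(g). \tag{2.1}
$$
The second equality follows from Assumption 2.2.

**Proposition 2.1.**

1. For every $\theta\in\Theta_\kappa$ with cluster law $P$, and every index $g$,
$$|\tau-\tau_g|\le\kappa\operatorname{Cov}_P(e_1,e_2)^{1/2}\le\kappa\, b_P(g).$$
If $\kappa\le1$, the first bound is attained in every population.
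2. Consider two elements of $\Theta_\kappa$ with cluster law $P$ and the same $(Q_0,Q_1)$. The largest possible difference between their effects lies between $2(\kappa\wedge1)b_*(P)$ and $2\kappa b_*(P)$. Thus $\tau$ is identified for every treatment if and only if $b_*(P)=0$.

We call $g$ *valid* if $b_P(g)=0$. Validity differs from predictive accuracy. Suppose that $U$ is uniform on $[0,1]$ and that $S$ and $Y$ are independent Bernoulli$(U)$ variables. The regression $\nu(s)=E[Y\mid S=s]=(1+s)/3$ reports one third of every effect, and $b_P(\nu)^2=1/27$. The index $g(s)=s$ predicts worse and is valid.

## 3. Minimax Efficiency

### 3.1 The Complexity Functional

For a bounded function $h$ of $Z$, define
$$
\|h\|_P=\big(E_P[h(Z_1)^2h(Z_2)^2]\big)^{1/4}=\big\|E[h^2\mid U]\big\|_2^{1/2}.
$$
This is the $L^4(\Pi)$ norm of a conditional $L^2$ norm. It is therefore a seminorm, is monotone in $|h|$, and lies between the $L^2$ and $L^4$ norms of $h$.

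For an index $g$ and $c\in\mathbb R$, put
$$
R_P(g,c;N)=b_P(g)+\frac{\|g-c\|_P}{n^{1/2}}+\frac{\|Y-g\|_P}{m^{1/2}N^{1/4}}+\frac{1+\|g\|_\infty}{N^{1/2}} .
$$
Define
$$
K(P)=\inf_{g,c}R_P(g,c;N),\qquad K^\circ(P)=\inf_{g,c}\Big\{b_P(g)+\frac{\|g-c\|_P}{n^{1/2}}\Big\}.
$$

### 3.2 Efficiency Bounds

As in classical efficiency theory, we measure performance over laws that are hard to distinguish from $P$. Let
$$\Theta_\kappa(P)=\{\theta\in\Theta_\kappa:H^2(P_\theta,P)\le1/N\},$$
and set
$$
\mathrm{Risk}(P)=\inf_{\hat\tau}\sup_{\theta\in\Theta_\kappa(P)}E_\theta|\hat\tau-\tau|,\qquad
\mathrm{Length}(P)=\inf_{I\text{ honest}}\ \sup_{\theta\in\Theta_\kappa(P)}E_\theta|I| .
$$
Coverage is required on all of $\Theta_\kappa$, while length is measured locally.

**Theorem 3.1.** Let $n,N\ge1$ and $m\ge2$, and let $P$ be the cluster law of any population.

1. Both $\mathrm{Risk}(P)$ and $\mathrm{Length}(P)$ lie between
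$$\frac{\kappa\wedge1}{40}\,K(P)\qquad\text{and}\qquad C_\alpha(1+\kappa)\,K(P).$$
2. Suppose instead that a population with cluster law $P$ is known, so that only $(r_0,r_1)$ is unknown. Then the minimax risk and length obey the same bounds with $K^\circ(P)$ in place of $K(P)$. Moreover, if $N\ge n^2$, then $K(P)\le C\{K^\circ(P)+n^{-1/2}\}$.

**Remark 3.1.** The four terms of $R_P$ measure the bias of the index, experimental noise, the cost of certifying the bias, and the influence of hidden states too rare to have been sampled. All four are determined by the law of two replicates. Higher-order moments of a cluster can improve precision by at most a constant factor.

**Remark 3.2.** The lower bound in Part 1 perturbs the population, and the perturbed population need not have the special form of Example 2.2 or 2.3. The lower bound in Part 2 holds the population fixed, so it applies within those examples. When $N\ge n^2$, pairs are as useful as complete knowledge of the hidden structure, up to constants and a term of order $n^{-1/2}$.

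**Corollary 3.1.** Fix $\kappa$ and a population with a valid index. Suppose that $\operatorname{Cov}_P(Y_1,Y_2)>0$ and $E\operatorname{Var}(Y\mid S)>0$. Then, uniformly in $n$, $N$ and $m$,
$$
\mathrm{Risk}(P)\asymp\mathrm{Length}(P)\asymp n^{-1/2}+N^{-1/2}+m^{-1/2}N^{-1/4}.
$$
Root-$n$ inference is possible if and only if $\min\{N,m\sqrt N\}\gtrsim n$.

Theorem 3.1 also gives rates when no bounded valid index is available.

**Theorem 3.2.** In Example 2.3, let $\omega=(2/\pi)\arcsin(t/T)$.

1. For every population, $K(P)\le5\max\{n^{-1/2},N^{-1/4}\}^{\omega}$. In particular, $\tau$ is identified.
2. There is a population at which the minimax risk and length are at least $n^{-\omega/2-o(1)}$, even if that population is known.

For instance, forecasting to twice the duration of the experiment has worst-case rate $n^{-1/6+o(1)}$ when $N\ge n^2$. The exponent $\omega$ is known from the deterministic extrapolation of completely monotone functions (Brown and Grabovsky, 2024).

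## 4. Estimation

### 4.1 Construction

Given $k$ independent copies of a variable $X$ with a known bound $|X|\le M$, define
$$
\operatorname{rad}(X;M,\ell)=\sqrt{2\ell\,\overline{X^2}/k}+4M\ell/k ,
$$
where a bar denotes a sample mean. This is an empirical Bernstein radius (compare Maurer and Pontil, 2009).

For an index $g$, let $M_g=1+\|g\|_\infty$. In each cluster compute
$$V=\frac1{m(m-1)}\sum_{j\ne j'}e_je_{j'} .$$
From the $N$ clusters, form
$$
\hat b(g;\ell)=\big\{\max(\bar V,0)+\operatorname{rad}(V;M_g^2,\ell)\big\}^{1/2}.
$$
Let $\hat\tau_g$ be the difference between the sample means of $g(S)$ in the two arms.

A *candidate* is a pair $(g,c)$ with $\inf g\le c\le\sup g$. A *library* is a finite or countable list of candidates $(g_j,c_j)$. It may be fixed in advance, or produced by any algorithm from independent data.

**Definition 4.1 (Certified Interval).** Put $\ell_j=\log(32j^2/\alpha)$ and $G_j=\|g_j-c_j\|_\infty$. Let $X_j=(g_j(S_1)-c_j)(g_j(S_2)-c_j)$ and $\hat v_j=(\overline{X_j^2})^{1/4}$. Let $(g,c)$ be the first candidate that minimizes
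$$
\hat R_j=\hat b(g_j;\ell_j)+\hat v_j/\sqrt n+G_j/n ,
$$
and let $\hat b$ and $G$ be its values of $\hat b(g_j;\ell_j)$ and $G_j$. Report
$$
\hat I=\big[\hat\tau_g\pm(\kappa\hat b+\operatorname{rad}_0+\operatorname{rad}_1)\big],
$$
where $\operatorname{rad}_w=\operatorname{rad}(g(S)-c;G,\ell_1)$ is computed in arm $w$.

A minimizer exists because $\hat R_j\ge2\sqrt{\ell_j/N}$. The selection uses neither the experiment nor $\kappa$, so intervals for several values of $\kappa$ can be reported together as a sensitivity analysis.

### 4.2 Finite-Sample Theory

**Theorem 4.1.** For every library, $\hat I$ is honest. At every $\theta\in\Theta_\kappa$, with probability at least $1-\alpha$,
$$
|\hat I|\le C_\alpha(1+\kappa)\inf_j\big\{R_{P_\theta}(g_j,c_j;N/\ell_j)+G_j/n\big\}.
$$

By Lemma A.4, the term $G_j/n$ changes the infimum over all candidates by at most a factor of four.

**Remark 4.1.** The candidates may use different subsets of the short-term outcomes. Searching over $J$ of them costs a factor of order $\log J$ in the observational sample size, and nothing in the experimental sample size.

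**Remark 4.2.** Consider the library of all rational-valued simple functions on a countable generating algebra, with rational centers. Clip any index as in Lemma A.4 and approximate it in $L^4$ from this library. This shows that, as $N\to\infty$, the infimum in Theorem 4.1 has limit at most $3K^\circ(P_\theta)$. One interval thus approaches the bound of Theorem 3.1(2), up to constants, in every population.

### 4.3 Large-Sample Theory

Let $N$, $m$ and $\kappa_n$ depend on $n$, and let $1\le\ell_n\to\infty$. Let $\hat g_n$ be an index learned from independent data, with $\|\hat g_n\|_\infty$ bounded by a constant. Let $\hat\sigma^2$ be the sum of its sample variances in the two arms. Define
$$
\hat I_{W}=\Big[\hat\tau_{\hat g_n}\pm\Big(z_{1-\alpha/2}\sqrt{(\hat\sigma^2+n^{-1/4})/n}+\kappa_n\,\hat b(\hat g_n;\ell_n)\Big)\Big],
$$
where $z_{1-\alpha/2}$ is the standard normal quantile.

**Theorem 4.2.**

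1. Without further conditions, $\liminf_n\inf_{\theta\in\Theta_{\kappa_n}}\Pr_\theta(\tau\in\hat I_W)\ge1-\alpha$.
2. Fix $\theta$, with cluster law $P$. Suppose that $\|\hat g_n-g_0\|_2\to0$ in probability for an index $g_0$, and that
$$
\kappa_n\sqrt n\,\big\{b_P(\hat g_n)+(\ell_n/N)^{1/2}+m^{-1/2}(\ell_n/N)^{1/4}\big\}\to0
$$
in probability. Then $\sqrt n\,|\hat I_W|\to2z_{1-\alpha/2}\,\sigma$ in probability, where $\sigma^2=\sum_w\operatorname{Var}_{Q_w}(g_0)$.

**Remark 4.3.** Suppose that surrogacy does hold, in the sense that $E[Y\mid S,U]=\nu(S)$. Then $b_P(\hat g_n)\le\|\hat g_n-\nu\|_2$. If $N/n^2\to\infty$ and $\nu$ is estimated at rate $N^{-1/4}$, Part 2 applies with $g_0=\nu$ and slowly diverging $\kappa_n$ and $\ell_n$.

Without covariates, $\sigma^2/n$ is then the efficiency bound of Chen and Ritzwoller (2023, Appendix B) in the limit where the observational sample dominates. The interval attains that bound under surrogacy. When surrogacy fails, it still covers asymptotically for every finite overlap constant.

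The quality of the learner affects only length. This is consistent with the impossibility of uniformly accurate estimation without smoothness (Robins and Ritov, 1997).

## 5. Conclusion

With replicates and latent overlap, the worst-case bias of any surrogate index can be computed from observational data. A single convex functional of two replicates then determines how precisely the long-term effect can be learned, and which index should be used.

Several questions remain. Our constants are not sharp, particularly in their dependence on large $\kappa$. We have not studied the intervals numerically. For panels with unrestricted irreversible hidden dynamics, we know of no substitute for replicates.

## Appendix A. Proofs

Throughout, write
$$\varepsilon=n^{-1/2},\qquad\delta=m^{-1/2}N^{-1/4},\qquad\eta=N^{-1/2}.$$

### A.1 Auxiliary Lemmas

**Lemma A.1.** Fix a population. Let $d$ and $A$ be functions of $U$ with $Ed=0$, $|d|\le A$ and $\|A\|_2\le\kappa\wedge1$. Put
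$$r_\pm=1+(A-EA\pm d)/2 .$$
Let $\theta_+$ have $(r_1,r_0)=(r_+,r_-)$, and let $\theta_-$ have the arms reversed. Then $\theta_\pm\in\Theta_\kappa$, and their effects are $\pm E[dY]$.

Suppose also that
$$
(E[d\,h(S)])^2\le\frac1{8n}E[(1+A)h(S)^2]\quad\text{for all bounded }h. \tag{A.1}
$$
Then every estimator has risk at least $|E[dY]|/2$ at one of $\theta_\pm$. Every interval with coverage $1-\alpha$ at both has expected length at least $|E[dY]|/2$ at $\theta_+$.

*Proof.* The functions $r_\pm$ have mean one and are at least $1/2$. Also $\|r_+-r_-\|_2=\|d\|_2\le\kappa$ and $\|r_\pm-1\|_2\le\|A\|_2\le\kappa$. This proves the first claim.

The corresponding laws of $S$ have densities $q_\pm=E[r_\pm\mid S]$, and $q_++q_-\ge1+E[A\mid S]$. Their squared Hellinger distance is therefore at most
$$
E\frac{(q_+-q_-)^2}{q_++q_-}\le E\frac{E[d\mid S]^2}{1+E[A\mid S]}\le\frac1{8n}.
$$
The last step is (A.1) with $h=E[d\mid S]/(1+E[A\mid S])$, which is bounded by one.

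The observational laws coincide, so the laws of the full data have $H^2\le1/4$ and total variation at most $1/2$. The two risks thus sum to at least $|E[dY]|$. Under $\theta_+$, the interval contains both effects with probability at least $1-2\alpha-1/2\ge1/4$. ∎

**Lemma A.2.** Take $k$ independent copies of $X$, where $|X|\le M$. With probability at least $1-4e^{-\ell}$,
$$
\big|(\overline{X^2})^{1/2}-(EX^2)^{1/2}\big|\le2M\sqrt{\ell/k}
$$
and
$$
|\bar X-EX|\le\operatorname{rad}(X;M,\ell)\le\sqrt{2\ell EX^2/k}+7M\ell/k .
$$

*Proof.* Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) states that
$$|\bar X-EX|\le\sqrt{2\ell EX^2/k}+M\ell/(3k)$$
with probability at least $1-2e^{-\ell}$. Apply it also to $X^2$. With $\mu=EX^2$ and $x=M\sqrt{\ell/k}$, this gives $|\overline{X^2}-\mu|\le\sqrt{2\mu}\,x+x^2/3$.

Hence $\overline{X^2}\le(\sqrt\mu+x)^2$, and $\overline{X^2}\ge(\sqrt\mu-2x)^2$ whenever $\sqrt\mu\ge2x$. This is the first claim. The second follows from it, because $2\sqrt2+1/3\le4$ and $2\sqrt2+4\le7$. ∎

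**Lemma A.3.** For an index $g$ and $\ell\ge1$, put
$$B_\ell=b_P(g)+M_g(\ell/N)^{1/2}+\|Y-g\|_P\,m^{-1/2}(\ell/N)^{1/4}.$$
Then
$$E_PV=b_P(g)^2,\qquad(\ell E_PV^2/N)^{1/2}\le2B_\ell^2,\qquad E_P\hat b(g;\ell)^2\le10B_\ell^2 .$$
On the event of Lemma A.2 for $V$, we have $b_P(g)\le\hat b(g;\ell)\le5B_\ell$.

*Proof.* Let $\mu$ and $s^2$ be the mean and variance of $Y-g(S)$ given $U$. The Hoeffding decomposition gives $E[V\mid U]=\mu^2$ and
$$
E[V^2\mid U]=\mu^4+\frac{4\mu^2s^2}{m}+\frac{2s^4}{m(m-1)}\le2M_g^2\mu^2+\frac{4s^4}{m^2}.
$$
Since $Es^4\le\|Y-g\|_P^4$, the first two claims follow. By Jensen's inequality,
$$E\hat b^2\le b_P(g)^2+(EV^2/N)^{1/2}+(2\ell EV^2/N)^{1/2}+4M_g^2\ell/N\le10B_\ell^2 .$$
On the stated event, $b_P(g)^2\le\hat b^2\le b_P(g)^2+2\operatorname{rad}$, and $\operatorname{rad}\le(2\sqrt2+7)B_\ell^2$. ∎

**Lemma A.4.** For every $(g,c)$ there is a candidate $(g',c')$ with
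$$R_P(g',c';N)+\|g'-c'\|_\infty/n\le4R_P(g,c;N).$$

*Proof.* Move $c$ to the nearest point of $[\inf g,\sup g]$, which does not increase $|g-c|$. If $n>\sqrt N$, take $g'=g$, since then $\|g-c\|_\infty/n\le2\eta\|g\|_\infty$.

Otherwise $\delta\le\varepsilon$. Put $v=\|g-c\|_P$, and let $g'$ be $g$ clipped to $[c-v\sqrt n,\,c+v\sqrt n]$. If $v=0$, then $g'=g$ almost surely. If $v>0$, then $|g-g'|\le(g-c)^2/(v\sqrt n)$. In either case, (2.1) gives the first inequality in
$$
b_P(g')\le b_P(g)+\varepsilon v,\qquad\|g'-c\|_P\le v,\qquad\|g'-c\|_\infty/n\le\varepsilon v, \tag{A.2}
$$
and the other two are immediate. Finally, $\|Y-g'\|_P\le\|Y-g\|_P+v$ and $\|g'\|_\infty\le\|g\|_\infty$. Adding these bounds proves the lemma. ∎

### A.2 Proof of Proposition 2.1

We have
$$\tau-\tau_g=E\big[(r_1-r_0)\,E[Y-g(S)\mid U]\big].$$
The factor $r_1-r_0$ has mean zero, and the other factor has variance $\operatorname{Cov}_P(e_1,e_2)$. Cauchy–Schwarz gives the bound in Part 1. To attain it, use Lemma A.1 with $A=|d|$ and with $d$ proportional to the centered second factor, scaled to have norm $\kappa$.

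The upper bound in Part 2 follows by applying Part 1 to both elements of $\Theta_\kappa$.

For the lower bound, suppose that $b_*>0$. Let $d_*$ be the residual from projecting $E[Y\mid U]$ onto the closure in $L^2(\Pi)$ of $\{E[g(S)\mid U]:g\text{ an index}\}$. Then
$$\|d_*\|_2=b_*,\qquad E[d_*Y]=b_*^2,\qquad E[d_*\mid S]=0 .$$
Apply Lemma A.1 with $d=(\kappa\wedge1)d_*/b_*$ and $A=|d|$. The two configurations generate the same data and have effects $\pm(\kappa\wedge1)b_*$. ∎

### A.3 Proof of Theorem 3.1. Lower Bounds

Fix a population with cluster law $P$, and write $K=K(P)$. We first use duality to find a direction that moves $Y$ by about $K$. We then hide its effect on $S$ in two ways: by splitting each hidden state in two, and by adding two rare states.

**Duality.** Let $\mathcal B$ be the set of functions $\psi(U,Z)$ with
$$E\big[E[\psi^2\mid U]^{2/3}\big]\le1 .$$
This set is convex by Minkowski's inequality. It is bounded in $L^{4/3}$ by Jensen's inequality and closed there by Fatou's lemma. Hence it is weakly compact.

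For bounded $h$, conditional Cauchy–Schwarz and Hölder's inequality give $\max_{\psi\in\mathcal B}E[\psi h]=\|h\|_P$. When $\|h\|_P>0$, the maximum is attained at $\psi=hE[h^2\mid U]/\|h\|_P^3$. Therefore
$$
K-\eta=\inf_{g,c}\ \max_{\Delta,\psi,\chi}\Big\{E[(\Delta+\delta\psi)(Y-g)]+\varepsilon E[\chi(g-c)]+\eta\|g\|_\infty\Big\},
$$
where $\Delta$ ranges over the unit ball of $L^2(\Pi)$ and $\psi,\chi\in\mathcal B$.

The objective is convex in $(g,c)$. In $(\Delta,\psi,\chi)$, it is affine and weakly continuous on a weakly compact convex set. Under these conditions the minimax theorem (Fan, 1953) permits interchanging the infimum and the maximum. So there is a triple $(\Delta,\psi,\chi)$ at which the objective is at least $K-\eta$ for all $(g,c)$.

Varying $c$ forces $E\chi=0$. Taking first $g=0$, and then large multiples of the sign of $E[\Delta+\delta\psi-\varepsilon\chi\mid S]$, gives
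$$
E[(\Delta+\delta\psi)Y]\ge K-\eta,\qquad E\big|E[\Delta+\delta\psi-\varepsilon\chi\mid S]\big|\le\eta. \tag{A.3}
$$

**A Bounded Tilt.** Compute conditional expectations given $U$ from the kernel $F$. Set $\psi$ and $\chi$ to zero on the null sets of states where their conditional second moments are infinite. Put
$$a=E[\psi^2\mid U]^{1/3},\qquad a'=E[\chi^2\mid U]^{1/3},$$
so that $\|a\|_2\le1$ and $\|a'\|_2\le1$. With the convention $0/0=0$, define
$$
\varphi_0=\delta\psi/a,\qquad\varphi_1=\varphi_0\mathbf 1\{|\varphi_0|\le1\},\qquad\varphi=\varphi_1-E[\varphi_1\mid U],
$$
and let $D=\Delta+aE[\varphi_1\mid U]$. Then
$$|\varphi|\le2,\qquad E[\varphi\mid U]=0,\qquad E[\varphi^2\mid U]\le\delta^2a,\qquad\|D\|_2\le2 .$$

The function $D+a\varphi$ differs from $\Delta+\delta\psi$ by $a\varphi_0\mathbf 1\{|\varphi_0|>1\}$. The $L^1$ norm of this difference is at most $E[a\varphi_0^2]=\delta^2Ea^2\le\eta$. Writing $\zeta=E[D+a\varphi-\varepsilon\chi\mid S]$, we obtain from (A.3)
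$$
E[(D+a\varphi)Y]\ge K-2\eta,\qquad E|\zeta|\le2\eta. \tag{A.4}
$$

**The Perturbed Population.** Let $p=1/(8N)$. Let $\zeta_+$ and $\zeta_-$ be the positive and negative parts of $\zeta$, and put $z_\pm=E\zeta_\pm+2\eta\in[2\eta,4\eta]$. Define a new population as follows.

- With probability $1-2p$, the state is $(U,\xi)$, where $U\sim\Pi$ and $\xi$ is an independent fair sign. The law of $Z$ is then $F_{U,\xi}=(1+\xi\varphi/2)F_U$.
- With probability $p$ each, the state is one of two new points $u_+$ and $u_-$. At $u_\pm$, the variable $S$ has density $(\zeta_\pm+2\eta)/z_\pm$ with respect to its original marginal law. We set $Y=0$ at $u_+$ and $Y=1$ at $u_-$.

Write $E'$ and $P'$ for the expectation and the cluster law in this population.

Fix $u$ and let $v=E[\varphi^2\mid U=u]/4$. Direct computation gives
$$
\chi^2\Big(\tfrac12\textstyle\sum_\xi F_{u,\xi}^{\otimes m},\,F_u^{\otimes m}\Big)=\tfrac12\{(1+v)^m+(1-v)^m\}-1\le\cosh(mv)-1 .
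$$
Since $\min\{2,\cosh x-1\}\le x^2$, the corresponding squared Hellinger distance is at most $m^2v^2$. By convexity,
$$
H^2(P',P)\le4p+\frac{m^2\delta^4}{16}Ea^2\le\frac1{2N}+\frac1{16N}\le\frac1N .
$$

**The Treatment Contrast.** On the new state space, define
$$
d_0(u,\xi)=\frac{D(u)+2\xi a(u)}{1-2p},\qquad d_0(u_+)=-\frac{z_+}p,\qquad d_0(u_-)=\frac{z_-}p .
$$
The average of $(D+2\xi a)(1+\xi\varphi/2)$ over $\xi$ is $D+a\varphi$. Hence, for bounded $h(S)$,
$$
E'[d_0h]=E[(D+a\varphi)h]-E[\zeta h]=\varepsilon E[\chi h]. \tag{A.5}
$$
In particular, $E'd_0=0$. By (A.4),
$$E'[d_0Y]=E[(D+a\varphi)Y]+z_-\ge K .$$
Furthermore,
$$
E'd_0^2=\frac{ED^2+4Ea^2}{1-2p}+\frac{z_+^2+z_-^2}{p}\le\frac{32}3+256<17^2 .
$$

Extend $a'$ by $a'(u,\xi)=a'(u)$ and $a'(u_\pm)=0$. Put
$$\gamma=(\kappa\wedge1)/20,\qquad d=\gamma d_0,\qquad A=|d|+\gamma a' .$$
Then $(E'A^2)^{1/2}\le18\gamma\le\kappa\wedge1$.

It remains to verify (A.1). We have $E[\chi^2/a']=Ea'^2\le1$ and $E'[Ah^2]\ge\frac34\gamma E[a'h^2]$. So (A.5) and Cauchy–Schwarz give
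$$
(E'[dh])^2\le\frac{\gamma^2}nE[a'h^2]\le\frac{4\gamma}{3n}E'[Ah^2]\le\frac1{8n}E'[Ah^2].
$$
Lemma A.1, applied in the new population, yields two elements of $\Theta_\kappa(P)$ and the lower bound $\gamma K/2$. This proves the lower bound in Part 1.

For Part 2, repeat the duality step with $\delta=\eta=0$. It gives $E\chi=0$, $E[\Delta Y]\ge K^\circ(P)$, and $E[\Delta h]=\varepsilon E[\chi h]$ for all bounded $h(S)$. Apply Lemma A.1 in the original population with $d=\gamma\Delta$ and $A=|d|+\gamma a'$. The preceding display again verifies (A.1). ∎

### A.4 Proof of Theorem 3.1. Upper Bounds

Fix a candidate $(g,c)$ and put $G=\|g-c\|_\infty\le2M_g$. Let $\theta\in\Theta_\kappa$ have cluster law $P'$. By Cauchy–Schwarz over the hidden state of $\theta$,
$$
E_{Q_w}(g-c)^2\le(1+\kappa)\|g-c\|_{P'}^2. \tag{A.6}
$$
Together with Proposition 2.1, this gives
$$
E_\theta|\hat\tau_g-\tau|\le\kappa\, b_{P'}(g)+\sqrt{2(1+\kappa)/n}\;\|g-c\|_{P'}. \tag{A.7}
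$$

Let $\hat I$ be the interval of Definition 4.1 for the library consisting of $(g,c)$ alone. It is honest, by the first paragraph of Section A.7. Lemma A.3, Jensen's inequality and (A.6) give
$$
E_\theta|\hat I|\le C_\alpha(1+\kappa)\{R_{P'}(g,c;N)+G/n\}. \tag{A.8}
$$

Now suppose that $H^2(P',P)\le1/N$. For bounded $X$, apply the triangle and Cauchy–Schwarz inequalities to square roots of densities. This gives
$$
(E_{P'}X^2)^{1/2}\le(E_PX^2)^{1/2}+\eta\|X\|_\infty,
$$
$$
|E_{P'}X-E_PX|\le2\eta(E_PX^2)^{1/2}+\eta^2\|X\|_\infty .
$$
The second bound with $X=V$, combined with Lemma A.3, yields $b_{P'}(g)^2\le5R_P(g,c;N)^2$. The first bound with $X=h(Z_1)h(Z_2)$ yields
$$\|h\|_{P'}\le\|h\|_P+N^{-1/4}\|h\|_\infty .$$
Use this for $h=Y-g$ and $h=g-c$, noting that $\delta N^{-1/4}\le\eta$ and $\varepsilon N^{-1/4}\le(\eta+1/n)/2$. We obtain
$$R_{P'}(g,c;N)\le C\{R_P(g,c;N)+G/n\}.$$
Substitute this into (A.7) and (A.8), and minimize over candidates using Lemma A.4. This proves Part 1.

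In Part 2, $P'=P$ is known, so (A.7) bounds the risk. By Chebyshev's inequality, the interval
$$\hat\tau_g\pm\Big(\kappa b_P(g)+\sqrt{2(1+\kappa)/(n\alpha)}\,\|g-c\|_P\Big)$$
has the required coverage. Minimizing over $(g,c)$ gives both upper bounds.

Finally, let $N\ge n^2$, so that $\delta\le\varepsilon$ and $\eta\le1/n$. Given $(g,c)$, put $v=\|g-c\|_P$ and clip $g$ to $g'$ as in (A.2). Since $|E(Y-g)|\le b_P(g)$ and $|E(g-c)|\le v$, we have $|c|\le1+b_P(g)+v$. Moreover,
$$\|Y-g'\|_P\le1+|c|+v,\qquad\|g'\|_\infty\le|c|+v\sqrt n .$$
Hence $R_P(g',c;N)\le C\{b_P(g)+\varepsilon v+\varepsilon\}$. ∎

### A.5 Proof of Corollary 3.1

Evaluating $R_P$ at a valid index gives the upper bound. For every $(g,c)$,
$$\|Y-g\|_P^2\ge E\operatorname{Var}(Y\mid S)$$
and
$$b_P(g)+\|g-c\|_P\ge\|E[Y\mid U]-c\|_2\ge\operatorname{Cov}_P(Y_1,Y_2)^{1/2}.$$
Thus $K(P)\ge\varepsilon\operatorname{Cov}_P(Y_1,Y_2)^{1/2}+\delta\{E\operatorname{Var}(Y\mid S)\}^{1/2}+\eta$. Now apply Theorem 3.1. ∎

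### A.6 Proof of Theorem 3.2

**Part 1.** Let $\rho=\max\{n^{-1/2},N^{-1/4}\}$. Let $L$ be the generator, which is self-adjoint and nonpositive, and put $f(u)=E[y(O_0)\mid U_0=u]$. For a finite sum $g=\sum_s\beta_sy(O_s)$,
$$
R_P(g,0;N)\le3\Big\{\big\|e^{TL}f-\textstyle\sum_s\beta_se^{sL}f\big\|_2+\rho\|\beta\|_1\Big\}+2\rho .
$$
For $\|\Delta\|_2\le1$, put $h(z)=E[\Delta\,e^{zL}f]$. By the minimax theorem, the infimum over $\beta$ of the expression in braces is the maximum of $h(T)$ over those $\Delta$ for which $|h|\le\rho$ on $(0,t]\cap\mathbb Q$. By the spectral theorem, $h$ is analytic and bounded by one on $\{\operatorname{Re}z>0\}$. By continuity, the constraint holds on all of $(0,t]$.

The two-constants theorem (Ransford, 1995, Section 4.3) then gives $|h(T)|\le\rho^{\omega'}$. Here $\omega'$ is the harmonic measure of the slit $(0,t]$, seen from $T$, in the slit half-plane. The map $z\mapsto\sqrt{z^2-t^2}$ takes this domain onto the right half-plane and takes the slit to $(-it,it)$. Hence
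$$\omega'=\frac2\pi\arctan\frac t{\sqrt{T^2-t^2}}=\omega .$$
It follows that $K(P)\le3\rho^\omega+2\rho\le5\rho^\omega$. Letting $n,N\to\infty$ shows that $b_*(P)=0$.

**Part 2.** Let $U=(\lambda,\sigma)$, where $\lambda>0$ has density $q(\lambda)=2(1+\lambda)^{-3}$ and $\sigma\in\{0,1\}$ is an independent fair coin. The process waits for an exponential time with rate $\lambda$. It then draws a new rate from the probability density $\lambda q(\lambda)$, and a new coin. The probability flux between any two states is symmetric, so the process is stationary and reversible. Let $O_s$ be the current coin and $Y=O_T$. Then
$$E[Y\mid U]=\tfrac12+(\sigma-\tfrac12)e^{-\lambda T}.$$

Fix $0<x<T-t$ and put $t'=t+2x$. For $k\ge1$ and $\operatorname{Re}z>-x$, define
$$
h_k(z)=\frac{e^{-k\pi/2}}{z+x+1}\cosh\Big(k\arccos\frac{t'}{z+x}\Big).
$$
Across $(1,\infty)$ the arccosine only changes sign, so $h_k$ is analytic. On the right half-plane the arccosine has real part in $[0,\pi/2]$, so $|h_k(z)|\le|z+x+1|^{-1}$. The Paley–Wiener theorem therefore gives a real function $f_k$ with $\int f_k^2\le1/2$ and
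$$h_k(z)=\int_0^\infty e^{-\lambda(z+x)}f_k(\lambda)\,d\lambda .$$

For $z\in[0,t]$, the number $w=t'/(z+x)$ lies in a compact subset of $(1,\infty)$, and the hyperbolic cosine equals $\cos(k\operatorname{arccosh}w)$. So, with constants independent of $k$,
$$
\sup_{[0,t]}(|h_k|+|h_k'|)\lesssim ke^{-k\pi/2},\qquad h_k(T)\gtrsim\exp\Big(-k\arcsin\frac{t'}{T+x}\Big).
$$

Put
$$d=\gamma(2\sigma-1)e^{-x\lambda}f_k(\lambda)/q(\lambda).$$
Since $e^{-2x\lambda}/q(\lambda)$ is bounded, we can choose $\gamma>0$, independent of $k$, so that $\|d\|_2\le\kappa\wedge1$. Then $Ed=0$ and $E[dY]=\gamma h_k(T)/2$.

Let $J$ be the first jump time. Given $(\sigma,J\wedge t)$, the variable $S$ is independent of $U$. For $j<t$,
$$
|E[d\mid\sigma,J=j]|=\frac{\gamma|h_k'(j)|}{E[\lambda e^{-\lambda j}]},\qquad|E[d\mid\sigma,J\ge t]|=\frac{\gamma|h_k(t)|}{Ee^{-\lambda t}} .
$$
The denominators are bounded away from zero, so $|E[d\mid S]|\lesssim ke^{-k\pi/2}$.

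Take $k=(1+x)\pi^{-1}\log n$. For large $n$, condition (A.1) then holds with $A=|d|$. Lemma A.1 gives a lower bound of order
$$n^{-(1+x)\pi^{-1}\arcsin(t'/(T+x))}.$$
The population does not depend on $x$, so we may let $x\downarrow0$. ∎

### A.7 Proof of Theorem 4.1

Apply Lemma A.2 at level $\ell_j$ to the statistic $V$ of each $g_j$, and to each $X_j$. Conditionally on the observational data, apply it at level $\ell_1$ to the selected $g(S)-c$ in each arm. The total failure probability is at most
$$8\sum_je^{-\ell_j}+8e^{-\ell_1}\le\alpha .$$
Work on the complementary event, and write $P=P_\theta$. Then $|\hat\tau_g-\tau_g|\le\operatorname{rad}_0+\operatorname{rad}_1$. By Proposition 2.1 and Lemma A.3, $|\tau-\tau_g|\le\kappa\hat b$. Hence $\tau\in\hat I$.

To bound the length, note that Lemma A.2 for $X_j$ gives
$$\big|\hat v_j-\|g_j-c_j\|_P\big|\le\sqrt2\,G_j(\ell_j/N)^{1/4}.$$
Also $\hat b(g_j;\ell_j)\ge2M_{g_j}\sqrt{\ell_j/N}\ge G_j\sqrt{\ell_j/N}$. By the arithmetic–geometric mean inequality,
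$$
n^{-1/2}\big|\hat v_j-\|g_j-c_j\|_P\big|\le G_j/n+\hat b(g_j;\ell_j).
$$

This has two consequences. First, $n^{-1/2}\|g_j-c_j\|_P\le\hat R_j$. Together with (A.6) and Lemma A.2, this gives $|\hat I|\le C_\alpha(1+\kappa)\min_j\hat R_j$. Second, by Lemma A.3,
$$\hat R_j\le C\{R_P(g_j,c_j;N/\ell_j)+G_j/n\}\quad\text{for every }j.$$
Combining the two proves the theorem. ∎

### A.8 Proof of Theorem 4.2

Condition on $\hat g_n$, and put $\sigma_n^2=\sum_w\operatorname{Var}_{Q_w}(\hat g_n)$. By Proposition 2.1 and Lemma A.3,
$$|\tau-\tau_{\hat g_n}|\le\kappa_n\hat b(\hat g_n;\ell_n)$$
with probability at least $1-4e^{-\ell_n}$.

Because $\hat g_n$ is bounded, $\hat\sigma^2-\sigma_n^2=O_p(n^{-1/2})$ uniformly. Hence $\hat\sigma^2+n^{-1/4}\ge\max\{\sigma_n^2,n^{-1/4}\}$ with probability tending to one, uniformly.

If $\sigma_n^2\ge n^{-1/2}$, the Berry–Esseen theorem shows that $\sqrt n(\hat\tau_{\hat g_n}-\tau_{\hat g_n})/\sigma_n$ is within $O(n^{-1/4})$ of a standard normal in Kolmogorov distance. If $\sigma_n^2<n^{-1/2}$, Chebyshev's inequality gives
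$$\Pr\big(\sqrt n\,|\hat\tau_{\hat g_n}-\tau_{\hat g_n}|>z_{1-\alpha/2}\,n^{-1/8}\big)=O(n^{-1/4}).$$
These two cases prove Part 1.

For Part 2, Lemma A.3 gives $\hat b(\hat g_n;\ell_n)\le5B_{\ell_n}$ with probability tending to one. The rate condition then implies that $\kappa_n\sqrt n\,\hat b(\hat g_n;\ell_n)\to0$ in probability.

Each $Q_w$ is absolutely continuous with respect to the observational law of $S$, and the $\hat g_n$ are uniformly bounded. Therefore $\sigma_n^2\to\sigma^2$, and hence $\hat\sigma^2\to\sigma^2$, in probability. ∎
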